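# The descriptive complexity of rational curves and of hereditarily disconnected sets in the plane

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the exact descriptive class of the set of rational continua. In the plane, as in every higher dimension, this set is complete for the class defined by monotone analytic inductions. So it is $\boldsymbol\Delta^1_2$, but cannot be obtained from Borel sets by iterating complementation and the Suslin operation. We also prove that, for closed subsets of a suitable planar Polish space, having only trivial components is a $\boldsymbol\Pi^1_3$-complete property.

---

A compact metric space is *rational* if it has a basis of open sets with countable boundaries. Given a compact metric space $M$, let $\mathcal R(M)$ be the set of rational members of the hyperspace $\mathcal K(M)$. Since countability of a compact set is a $\boldsymbol\Pi^1_1$ condition, the definition shows that $\mathcal R(M)$ is $\boldsymbol\Sigma^1_2$.

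Rationality is one of five classical properties of continua which form the chain
$$\text{regular}\Rightarrow\text{finitely Suslinian}\Rightarrow\text{hereditarily locally connected}\Rightarrow\text{rational}\Rightarrow\text{Suslinian},$$
where *Suslinian* means that every family of pairwise disjoint nondegenerate subcontinua is countable. Darji and Marcone [3] proved that the first property is $\boldsymbol\Pi^0_4$-complete and that the second, third and fifth are $\boldsymbol\Pi^1_1$-complete. To our knowledge the class of the fourth has remained unknown.

A comparable problem, for arc-connected compact subsets of the plane, was recently solved by Debs and Saint Raymond [6]. There the obvious bound $\boldsymbol\Pi^1_2$ is not sharp, and the answer is $\check{\mathcal A}(\boldsymbol\Pi^1_1)$. This is one of the first levels of the hierarchy of *C-sets*, the smallest $\sigma$-algebra which contains the open sets and is closed under the Suslin operation $\mathcal A$.

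We show that rationality also lies strictly between the first two projective levels, but beyond all the C-sets. Let $\mathbf{IND}$ be the class of sets defined by monotone analytic inductions on a countable set (Definition 1.1).

**Theorem A.** *For every compact metric space $M$, the set $\mathcal R(M)$ is in $\mathbf{IND}$.*

**Theorem B.** *Let $P\subset 2^\omega$ be in $\mathbf{IND}$. There is a continuous mapping $\zeta\mapsto K_\zeta$, whose values are locally connected Suslinian continua in the unit square $\mathbb I^2$, such that $K_\zeta$ is rational if and only if $\zeta\in P$.*

Thus for $2\le d\le\omega$ the rational compacta, the rational continua and the locally connected rational continua in $\mathbb I^d$ each form an $\mathbf{IND}$-complete set. These sets are $\boldsymbol\Delta^1_2$ and are not C-sets. In contrast with arc-connectedness, the answer is the same in the plane and in higher dimensions. Two topological consequences, on rim-type and on forbidden subspaces, are given at the end of Section 4.

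Our last result concerns planar Polish spaces $X$ and the Effros Borel space $\mathcal F(X)$ of their closed subsets. By [6] the arc-connected members of $\mathcal F(X)$ always form a C-set. Ordinary connectedness leads much higher. Recall that a space is *hereditarily disconnected* if all its components are singletons.

**Theorem C.** *There is a $G_\delta$ set $X\subset\mathbb R^2$ such that the hereditarily disconnected members of $\mathcal F(X)$ form a $\boldsymbol\Pi^1_3$-complete set.*

Let us mention the closest earlier work. By a theorem of Solovay, $\mathbf{IND}$ is the game class $\Game\boldsymbol\Sigma^0_2$ (see [11], 7C); we do not use this description. Saint Raymond [13] found a complete set of trees for this class. Debs and Saint Raymond obtained lower bounds of this kind for zero-dimensionality in noncompact spaces [4], and proved $\boldsymbol\Pi^1_2$-completeness results for connectedness in Polish spaces [5]. Suslinian continua which are not rational were constructed by Lelek [10], and our construction is in the spirit of such examples. The oscillating graphs of Section 3 go back to Kuratowski and Sierpiński [9]. The other problem left by Becker's work [1], the class of the simply connected compact subsets of $\mathbb R^3$, is not settled here.

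## 1. Descriptive preliminaries

We refer to [7] for standard descriptive set theory. The empty set belongs to $\mathcal K(M)$ and counts as zero-dimensional. We write $F^{(\xi)}$ for the $\xi$-th Cantor–Bendixson derivative of $F$. A member $H$ of a class is *complete* if every subset of $2^\omega$ in the class is a continuous preimage of $H$. For subsets of $\mathcal F(X)$ we use Borel preimages.

**Definition 1.1.** Let $Z$ be a Polish space and $N$ a countable set. An *analytic induction* is a family $(\Phi_\zeta)_{\zeta\in Z}$ of monotone mappings $\mathcal P(N)\to\mathcal P(N)$ such that the relation "$n\in\Phi_\zeta(S)$" is analytic in $(\zeta,n,S)$.

The *stages* of a monotone mapping $\Phi$ are given by $\Phi^0=\emptyset$, $\Phi^{\xi+1}=\Phi^\xi\cup\Phi(\Phi^\xi)$, and unions at limit ordinals. Their union $\Phi^\infty$ is the smallest set $S$ with $\Phi(S)\subset S$. The class $\mathbf{IND}$ consists of the sets $\{\zeta: n_0\in\Phi_\zeta^\infty\}$, where $(\Phi_\zeta)$ is an analytic induction and $n_0\in N$.

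The following facts are classical.

**Proposition 1.2.** *The class $\mathbf{IND}$ is closed under countable intersections, contains the C-sets, and is contained in $\boldsymbol\Delta^1_2$. No C-set is $\mathbf{IND}$-complete.*

*Proof.* Analytic sets are clearly in $\mathbf{IND}$. Suppose that sets $P_s$, $s\in\omega^{<\omega}$, are defined by inductions with distinguished elements $n_s$. Run these inductions side by side on disjoint sets.

To define $\bigcup_\alpha\bigcap_kP_{\alpha|k}$, add an element which enters when, for some $\alpha$, all the $n_{\alpha|k}$ have entered. To define $\bigcap_\alpha\bigcup_kP_{\alpha|k}$, add elements $e_s$, let $e_s$ enter when $n_s$ or all the $e_{s^\frown i}$ have entered, and distinguish $e_\emptyset$. So $\mathbf{IND}$ is closed under $\mathcal A$ and its dual, which gives the first two assertions.

The description of $\Phi^\infty$ as a smallest set is $\boldsymbol\Pi^1_2$. Also, $n_0\in\Phi^\infty$ if and only if some subset of $N$ containing $n_0$ can be well-ordered so that each element belongs to the image under $\Phi$ of its set of predecessors. This is $\boldsymbol\Sigma^1_2$.

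Finally let $H\subset Z$ be a C-set, and let $\zeta\mapsto f_\zeta$ be a Borel mapping from $2^\omega$ onto $C(2^\omega,Z)$. Then $\{\zeta:f_\zeta(\zeta)\notin H\}$ is a C-set and is not a continuous preimage of $H$. ∎

**1.3. Labellings.** Let $\mathbb P\subset2^\omega$ be the set of sequences which are not eventually constant. It is homeomorphic to $\omega^\omega$. A *labelling* is a mapping $\lambda:\omega\times2^{<\omega}\to\omega\cup\{*\}$. It defines the monotone mapping
$$\Psi_\lambda(S)=\{n:\ \exists y\in\mathbb P\ \ \forall k\ \ \lambda(n,y|k)\in S\cup\{*\}\}.$$

**Lemma 1.4.** *Let $(\Phi_\zeta)_{\zeta\in2^\omega}$ be an analytic induction on $\omega$. There are labellings $\lambda_\zeta$ such that each function $\zeta\mapsto\lambda_\zeta(n,u)$ is locally constant, and $\Psi_{\lambda_\zeta}$ has the same stages as $\Phi_\zeta$.*

*Proof.* Fix $j:\omega\to\omega$ taking each value infinitely often. Fix $n$ and let $A_n=\{(\zeta,S):n\in\Phi_\zeta(S)\}$. If $A_n$ is empty, put $\lambda_\zeta(n,u)=n$ for all $\zeta,u$. Otherwise choose a continuous mapping $y\mapsto(z(y),S(y))$ from $\mathbb P$ onto $A_n$. For $u\in2^k$, let $\lambda_\zeta(n,u)$ be given by the first of the following clauses which applies:

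- $n$, if no $y\in\mathbb P$ extending $u$ satisfies $z(y)|k=\zeta|k$;
- $j(k)$, if $j(k)\in S(y)$ for every $y\in\mathbb P$ extending $u$;
- $*$, otherwise.

This value depends only on $\zeta|k$.

By continuity, if $z(y)\neq\zeta$ then the label $n$ occurs along $y$. If $z(y)=\zeta$ then the integer labels along $y$ are exactly the elements of $S(y)$. So for $n\notin S$ we have $n\in\Psi_{\lambda_\zeta}(S)$ if and only if $n\in\Phi_\zeta(S')$ for some $S'\subset S$. By monotonicity, $S\cup\Psi_{\lambda_\zeta}(S)=S\cup\Phi_\zeta(S)$ for all $S$. ∎

## 2. Countable cuts and the upper bound

We fix a compact metric space $(M,d)$. We also fix a countable family $\mathcal B$ of closed sets, containing $\emptyset$ and $M$ and closed under finite intersections, such that whenever a compact set $F$ lies in an open set $U$ there is $V\in\mathcal B$ with $F\subset\operatorname{int}V\subset V\subset U$.

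**2.1. Cuts.** A *cut* of a compact set $L$ is a pair $(L_0,L_1)$ of compact sets with union $L$. Its *edge* is $L_0\cap L_1$. It *separates* a pair $(A_0,A_1)$ if $A_j\cap L_{1-j}=\emptyset$ for $j=0,1$.

A *task* is a triple $(W,A_0,A_1)\in\mathcal B^3$. A *solution* of this task in $K\in\mathcal K(M)$ is a cut of $K\cap W$ which separates $(A_0,A_1)$ and has a countable edge.

The set $K$ is rational if and only if all tasks $(M,A_0,A_1)$ with $A_0\cap A_1=\emptyset$ have solutions in $K$. Indeed, if $K$ is rational, compactness gives a relatively open set $U\supset K\cap A_0$ with countable boundary and with $\overline U\cap A_1=\emptyset$. Then $(\overline U,K\setminus U)$ is a solution. Conversely, a solution gives the relatively open set $K\setminus L_1$, which contains $K\cap A_0$, misses $A_1$, and has its boundary in the edge.

A countable edge avoids most spheres around a given point. So a solution breaks into simpler solutions which interact only through countably many possible boundary conditions. The next definition expresses this.

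**Definition 2.2.** For $K\in\mathcal K(M)$ and $S\subset\mathcal B^3$, put $(W,A_0,A_1)$ in $\Phi_K(S)$ if there exist

- a cut $(L_0,L_1)$ of $K\cap W$ separating $(A_0,A_1)$, whose edge need not be countable,
- a finite set $E\subset L_0\cap L_1$,
- a countable, possibly empty, family of tasks $\tau_k=(W\cap V_k,A^k_0,A^k_1)\in S$ with $V_k\in\mathcal B$,

such that:

1. the $V_k$ are pairwise disjoint and disjoint from $E\cup A_0\cup A_1$, and each neighbourhood of $E$ contains all but finitely many of them;
2. $L_0\cap L_1\subset E\cup\bigcup_k\operatorname{int}V_k$;
3. $L_j\cap\partial V_k\subset A^k_j$ for all $j,k$.

These requirements are Borel conditions on $K,S,L_0,L_1,E$ and on sequences in the countable set $\mathcal B$. Hence $(\Phi_K)$ is an analytic induction on $\mathcal B^3$.

**Theorem 2.3.** *The set $\Phi_K^\infty$ consists exactly of the tasks which have a solution in $K$.*

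*Proof.* Let $S$ be the set of tasks having a solution. We first show that $\Phi_K(S)\subset S$. Take data as in Definition 2.2, and a solution $(L_0^k,L_1^k)$ of each $\tau_k$. Put
$$O=\bigcup_k\operatorname{int}V_k,\qquad L'_j=(L_j\setminus O)\cup\bigcup_kL^k_j .$$
Both sets $L'_j$ contain $E$, so they are compact by (1). They form a cut of $K\cap W$. This cut separates $(A_0,A_1)$, since nothing has changed outside the $V_k$.

Suppose that $x\in V_k\cap(L_j\setminus O)$. Then $x\in\partial V_k$, so $x\in A_j^k$ by (3), and therefore $x\in L^k_j$. Thus $L'_j\cap V_k=L^k_j$. By (2) the new edge is $E\cup\bigcup_k(L_0^k\cap L_1^k)$, which is countable. It follows that $\Phi_K^\infty\subset S$.

Conversely let $(L_0,L_1)$ be a solution of $(W,A_0,A_1)$, with edge $F$. We prove that this task belongs to $\Phi_K^\infty$ by induction on the least $\xi$ with $F^{(\xi)}=\emptyset$. If $F=\emptyset$, take $E=\emptyset$ and the empty family of tasks.

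Otherwise $\xi=\eta+1$, and $E=F^{(\eta)}$ is finite and nonempty. Choose $r_k\downarrow0$, with $r_0>\operatorname{diam}M$, outside the countable set of values of $d(\cdot,E)$ on $F$. Let
$$U_k=\{x:r_{k+1}<d(x,E)<r_k\},\qquad F_k=F\cap U_k .$$
Each $F_k$ is compact and misses $A_0\cup A_1$. Choose $V_k\in\mathcal B$ with $F_k\subset\operatorname{int}V_k$ and $V_k\subset U_k\setminus(A_0\cup A_1)$. Then (1) and (2) hold, and $F\cap\partial V_k=\emptyset$.

So the compact set $L_j\cap\partial V_k$ misses $L_{1-j}$. Choose $A^k_j\in\mathcal B$ containing the former and missing the latter; this gives (3). The cut $(L_0\cap V_k,L_1\cap V_k)$ is a solution of $\tau_k=(W\cap V_k,A_0^k,A_1^k)$ with edge $F_k$, and $F_k^{(\eta)}\subset F_k\cap E=\emptyset$. By induction all the $\tau_k$ are in $\Phi_K^\infty$, and hence so is $(W,A_0,A_1)$. ∎

Theorem A follows from 2.1, Theorem 2.3 and the closure of $\mathbf{IND}$ under countable intersections.

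## 3. Oscillating curves

We shall use two classical facts ([8], §51). A compact metric space is rational if and only if it becomes zero-dimensional after the removal of a countable set. Consequently, by the countable sum theorem, a compact metric space which is a countable union of rational compact sets is rational.

**3.1. The curve $\Lambda$.** Let $(C_i)_{i\in\omega}$ be pairwise disjoint, nonempty, nowhere dense compact subsets of $\mathbb I=[0,1]$. A point of $\mathbb I$ is *ordinary* if it lies in no $C_i$. Ordinary points are dense. For $t\notin C_i$ put
$$\varphi_i(t)=\sin^2\bigl(1/d(t,C_i)\bigr).$$
Consider the compact set of all $(t,(x_i))\in\mathbb I\times\mathbb I^\omega$ such that $x_i=\varphi_i(t)$ whenever $t\notin C_i$. For each $t$ at most one coordinate is free. So the mapping
$$(t,(x_i))\mapsto\Bigl(t,\ \tfrac14+\sum_i2^{-i-2}x_i\Bigr)$$
is a homeomorphism of this set onto a compact set $\Lambda\subset\mathbb I\times[\frac14,\frac34]$. The coordinates $t$ and $x_i$ give continuous functions on $\Lambda$, denoted by $\pi$ and $\psi_i$.

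We write $\Lambda(t)=\pi^{-1}(t)$ and $\Lambda(J)=\pi^{-1}(J)$. The fibre $\Lambda(t)$ is a point if $t$ is ordinary, and a vertical segment of length $2^{-i-2}$ if $t\in C_i$. As all fibres are connected, $\Lambda$ is a continuum. Let $\Lambda^\circ$ be the union of the fibres over ordinary points.

**Lemma 3.2.** *Let $t\in C_i$. For each $k$ let $J_k\subset\mathbb I$ be a nonempty open interval with an endpoint $e_k\in C_i$, and suppose that $e_k\to t$. Then $\Lambda(t)$ lies in the closure of $\Lambda^\circ\cap\bigcup_k\Lambda(J_k)$. In particular $\Lambda^\circ$ is dense in $\Lambda$.*

*Proof.* Since $C_i$ is nowhere dense, on any part of $J_k$ adjacent to $e_k$ the function $d(\cdot,C_i)$ takes all sufficiently small positive values. Given $x\in\mathbb I$, we can therefore choose an ordinary point $s_k\in J_k$ with $|s_k-e_k|<2^{-k}$ and $|\varphi_i(s_k)-x|<2^{-k}$. For $l\neq i$ the function $\varphi_l$ is continuous at $t$. So the points of $\Lambda$ over $s_k$ converge to the point of $\Lambda(t)$ where $\psi_i=x$. For the last assertion take $e_k=t$. ∎

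**Lemma 3.3.** *If $U_0,U_1$ are nonempty open subsets of $\Lambda$ with dense union, then $\overline{U_0}\cap\overline{U_1}$ contains a whole fibre.*

*Proof.* The nonempty compact sets $B_j=\pi(\overline{U_j})$ cover $\mathbb I$, so $B=B_0\cap B_1$ is nonempty. If $B$ contains an ordinary point, its fibre is as required. Otherwise the Baire category theorem gives $t\in B$ and $i$ such that all points of $B$ close enough to $t$ belong to $C_i$.

Fix $j\in\{0,1\}$. Since $\Lambda^\circ\cap U_j$ is dense in $\overline{U_j}$, there are ordinary points $t_k\in B_j$ converging to $t$. They are not in $B$. Let $e_k$ be the first point of $B$ on the way from $t_k$ to $t$, and let $J_k$ be the open interval between $t_k$ and $e_k$. Then $e_k\to t$, and $e_k\in C_i$ for large $k$.

The connected set $J_k\cup\{t_k\}$ meets $B_j$ and misses $B$, so it misses $B_{1-j}$. Hence $\Lambda(J_k)\subset\overline{U_j}$, and Lemma 3.2 gives $\Lambda(t)\subset\overline{U_j}$. ∎

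The following elementary lemma will be used twice.

**Lemma 3.4.** *Let $A$ be a closed zero-dimensional subset of a metric space $Y$. Suppose that $Y\setminus A$ is partitioned into a finite or infinite sequence of clopen subsets $H_n$ of $Y$, and that there are $a_n\in A$ with $\operatorname{diam}(H_n\cup\{a_n\})\to0$. Then every point of $A$ has arbitrarily small clopen neighbourhoods in $Y$.*

*Proof.* The retraction $r:Y\to A$ which sends $H_n$ to $a_n$ is continuous. Let $V$ be a clopen subset of $A$ of diameter less than $\varepsilon$. Remove from $r^{-1}(V)$ the finitely many $H_n$ with $\operatorname{diam}(H_n\cup\{a_n\})\geq\varepsilon$. What remains is clopen, contains $V$, and has diameter at most $3\varepsilon$. ∎

**Lemma 3.5.** *a) If all the $C_i$ are singletons, then $\Lambda$ is rational.*

*b) If all the $C_i$ lie in $(0,1)$, then $2^\omega\times\Lambda$ embeds in the plane.*

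*Proof.* a) Fix a countable dense set $Q$ of ordinary points. Let $D$ consist of the points of $\Lambda$ over $Q$ and of a countable dense subset of each nondegenerate fibre. Each point of $\Lambda^\circ\setminus D$ has arbitrarily small clopen neighbourhoods in $\Lambda\setminus D$, obtained by cutting over points of $Q$.

Now let $\{q\}=C_i$. Each $t\neq q$ has a neighbourhood $J_t$, of length less than $|t-q|/2$, such that
$$\operatorname{diam}\Lambda(J_t)<\operatorname{diam}\Lambda(t)+|t-q|.$$
The right-hand side tends to $0$ as $t\to q$. Using points of $Q$ which accumulate only at $q$, divide $\mathbb I\setminus\{q\}$ into intervals each contained in some $J_t$. The parts of $\Lambda\setminus D$ over these intervals satisfy the hypothesis of Lemma 3.4 with $A=\Lambda(q)\setminus D$. Hence $\Lambda\setminus D$ is zero-dimensional.

b) Fix $N$ and $\varepsilon>0$. Cover $C_0\cup\dots\cup C_N$ by the interiors of finitely many pairwise disjoint closed intervals $[a,b]\subset(0,1)$, each meeting exactly one $C_i$ with $i\le N$. Take them so short that $t$ and the functions $\varphi_l$, for $l\le N$ and $l\ne i$, vary by less than $\varepsilon$ on $[a,b]$. By moving $a$ and $b$ towards the extreme points of $C_i\cap[a,b]$, we can arrange that $\varphi_i(a)=0$ and $\varphi_i(b)=1$.

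The endpoints of the chosen intervals divide $\mathbb I$ into consecutive closed intervals $J_0,\dots,J_r$. If $J_k$ is a chosen interval, with index $i$, put $f=k+\psi_i$ on $\Lambda(J_k)$. Otherwise let $f$ on $\Lambda(J_k)$ be $\pi$ followed by the increasing affine mapping of $J_k$ onto $[k,k+1]$. Then $f:\Lambda\to[0,r+1]$ is continuous and onto. On each fibre of $f$, the functions $\pi,\psi_0,\dots,\psi_N$ vary by at most $\varepsilon$.

Thus $\Lambda$ is arc-like, and hence an inverse limit of arcs ([12], Chapter XII). So $2^\omega\times\Lambda$ is an inverse limit of the spaces $\{0,1\}^n\times\mathbb I$. View these as compact subsets of $\mathbb I$ and extend the bonding mappings to $\mathbb I$. This embeds $2^\omega\times\Lambda$ in an inverse limit of arcs. Every inverse limit of arcs embeds in the plane by Bing's theorem [2]. ∎

## 4. The exact complexity of $\mathcal R(\mathbb I^2)$

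In this section the $C_i$ are the singletons of all the dyadic rationals of $\mathbb I$. So the ordinary points are those with binary expansion in $\mathbb P$. By Lemma 3.5 we fix a countable set $D_\Lambda\subset\Lambda$ with zero-dimensional complement in $\Lambda$. For $u\in2^{<\omega}$, let $I_u$ be the closed dyadic interval coded by $u$.

**4.1. A tree of copies of $\Lambda$.** Write $\Lambda(t)=\{t\}\times[g(t),g^*(t)]$. Since $\Lambda$ is compact, $g$ is lower semicontinuous and $g^*$ is upper semicontinuous. Put
$$g_m(t)=\inf_{s\in\mathbb I}\bigl(g(s)+m|s-t|\bigr)-2^{-m-2},\qquad\varepsilon_m=2^{-m-4}.$$
The $g_m$ are continuous and nonnegative, they increase pointwise to $g$, and $g_m+\varepsilon_m<g_{m+1}$.

Let $(u_m)_{m\in\omega}$ list each nonempty binary word infinitely often. Let $a_m$ be the increasing affine mapping of $\mathbb I$ onto $I_{u_m}$, and define an embedding $h_m:\mathbb I^2\to\mathbb I^2$ by
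$$h_m(t,x)=\bigl(a_m(t),\ g_m(a_m(t))+\varepsilon_mx\bigr).$$
The strips $h_m(\mathbb I^2)$ are pairwise disjoint and lie strictly below $\Lambda$. Every neighbourhood of $\Lambda$ contains all but finitely many of them, because the compact sets $\{(t,x):g_m(t)\le x\le g^*(t)\}$ decrease to $\Lambda$.

Starting from $\mathbb I^2$, iterate the operation $L\mapsto\Lambda\cup\bigcup_mh_m(L)$. This gives a decreasing sequence of compact sets, whose intersection $\Omega$ satisfies
$$\Omega=\Lambda\cup\bigcup_mh_m(\Omega).$$
For $\sigma\in\omega^k$ put
$$h_\sigma=h_{\sigma(0)}\circ\dots\circ h_{\sigma(k-1)},\quad \Lambda_\sigma=h_\sigma(\Lambda),\quad\Omega_\sigma=h_\sigma(\Omega),\quad\varepsilon_\sigma=\prod_{i<k}\varepsilon_{\sigma(i)}.$$
Each $\Omega_\sigma$ is clopen in $\Omega$, and is the disjoint union of $\Lambda_\sigma$ and the sets $\Omega_{\sigma^\frown m}$.

The set $h_\sigma(\mathbb I^2)$ has width at most $2^{-k}$, and its vertical sections have length $\varepsilon_\sigma$. So for $\alpha\in\omega^\omega$ the compact sets $\Omega_{\alpha|k}$ decrease to a single point, and their diameters tend to $0$. Every point of $\Omega$ is either of this kind or lies on some $\Lambda_\sigma$.

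By uniform continuity we fix integers $N_\sigma\geq1$ such that
$$\operatorname{diam}h_\sigma(J\times\mathbb I)\le2\varepsilon_\sigma\quad\text{for every interval }J\subset\mathbb I\text{ of length at most }3\cdot2^{-N_\sigma}.\tag{$\dagger$}$$

**4.2. The compact set of a labelling.** Given a labelling $\lambda$, we define a tree $T_\lambda\subset\omega^{<\omega}$ and a function $\ell:T_\lambda\to\omega$. Put $\emptyset\in T_\lambda$ and $\ell(\emptyset)=0$. For $\sigma\in T_\lambda$, put $\sigma^\frown m$ in $T_\lambda$ if and only if
$$u_m=v^\frown w\quad\text{with}\quad|v|=N_\sigma\quad\text{and}\quad\lambda(\ell(\sigma),w)\neq *.$$
In that case set $\ell(\sigma^\frown m)=\lambda(\ell(\sigma),w)$. We obtain the compact set
$$X(\lambda)=\Omega\setminus\bigcup_{\sigma\notin T_\lambda}\Omega_\sigma .$$
For $\sigma\in T_\lambda$ write $X_\sigma=X(\lambda)\cap\Omega_\sigma$. This set is the disjoint union of $\Lambda_\sigma$ and of the clopen sets $X_{\sigma^\frown m}$ with $\sigma^\frown m\in T_\lambda$, which we call its *children*.

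The next two lemmas show that cutting $X(\lambda)$ by countable sets reproduces the induction $\Psi_\lambda$.

**Lemma 4.3.** *Let $(L_0,L_1)$ be a cut of $X(\lambda)$ with countable edge $F$. Call $\sigma\in T_\lambda$ split if $\Lambda_\sigma$ is contained in neither $L_0$ nor $L_1$. If $\sigma$ is split and $\ell(\sigma)\notin\Psi_\lambda^\xi$, then $F^{(\xi)}\cap X_\sigma\neq\emptyset$.*

*Proof.* We use induction on $\xi$. The case $\xi=0$ follows from the connectedness of $\Lambda_\sigma$, and the limit case from compactness.

Suppose that $\sigma$ is split and $n=\ell(\sigma)\notin\Psi_\lambda^{\xi+1}$. The sets
$$U_j=\{p\in\Lambda:h_\sigma(p)\notin L_{1-j}\}$$
are nonempty and open in $\Lambda$. Their union has countable complement, so it is dense. By Lemma 3.3 some fibre $\Lambda(t)$ lies in $\overline{U_0}\cap\overline{U_1}$, which is contained in $h_\sigma^{-1}(F)$. As $F$ is countable, $t$ is ordinary.

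Write the expansion of $t$ as $v^\frown y$, with $|v|=N_\sigma$ and $y\in\mathbb P$. Since $n\notin\Psi_\lambda(\Psi_\lambda^\xi)$, there is $k$ such that $n'=\lambda(n,y|k)$ is an integer outside $\Psi_\lambda^\xi$. Let $u=v^\frown(y|k)$. Then $t$ is interior to $I_u$. By the density of $\Lambda^\circ$ there are ordinary points $t_0,t_1\in I_u$ with $p_j=(t_j,g(t_j))\in U_j$.

For each of the infinitely many $m$ with $u_m=u$, we have $\sigma^\frown m\in T_\lambda$ and $\ell(\sigma^\frown m)=n'$. The set $h_m(\Lambda)$ has a point over $t_j$, and these points converge to $p_j$ as $m\to\infty$. Since $L_0$ and $L_1$ are closed, $\sigma^\frown m$ is split for all large such $m$.

By induction, $F^{(\xi)}$ meets infinitely many children of $X_\sigma$. So it has an accumulation point in the compact set $X_\sigma$. ∎

**Lemma 4.4.** *If $\Psi_\lambda^\infty=\omega$, then $X(\lambda)$ is rational.*

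*Proof.* Call $\sigma\in T_\lambda$ *divisible* if, for some countable $D_\sigma\subset X_\sigma$, the set $X_\sigma\setminus D_\sigma$ has a finite partition into relatively clopen *pieces* of diameter at most $2\varepsilon_\sigma$. Let $S$ be the set of $n$ such that every $\sigma$ with $\ell(\sigma)=n$ is divisible. We first prove that $\Psi_\lambda(S)\subset S$.

Let $y\in\mathbb P$ witness that $n\in\Psi_\lambda(S)$. Let $\ell(\sigma)=n$ and $N=N_\sigma$, and let $\rho:X_\sigma\to\mathbb I$ be the first coordinate of $h_\sigma^{-1}$. The $2^N$ points with expansions $v^\frown y$, $|v|=N$, are ordinary; call them *marks*. Their complement in $\mathbb I$ consists of finitely many intervals of length at most $2^{-N}$, which we call *cells*.

We distribute $X_\sigma$ among the cells as follows. Note that $\rho(X_{\sigma^\frown m})=I_{u_m}$ has length at most $2^{-N}$.

- A point $x\in\Lambda_\sigma$ such that $\rho(x)$ is not a mark is assigned to the cell containing $\rho(x)$.
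- A child $X_{\sigma^\frown m}$ such that $I_{u_m}$ contains no mark is assigned to the cell containing $I_{u_m}$.
- For any other child, $u_m$ has the form $v^\frown(y|k)$. So its label $\lambda(n,y|k)$ is in $S$, and $\sigma^\frown m$ is divisible. Remove $D_{\sigma^\frown m}$, and assign each piece $H$ to a cell whose closure meets $\rho(H)$.

The set $D_\sigma$ of unassigned points is countable. The assignment is locally constant inside each child, and we check that it is so at each $x\in\Lambda_\sigma\setminus D_\sigma$.

Let $J$ be the cell of $x$, and let $x_i\to x$ in $X_\sigma\setminus D_\sigma$. For large $i$ we have $\rho(x_i)\in J$, and then $x_i$ is assigned to $J$ if it falls under one of the first two clauses. Each child contains only finitely many terms of the sequence. So the pieces containing the terms that fall under the third clause have diameters tending to $0$. Their images under $\rho$ eventually lie in $J$, and they too are assigned to $J$.

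The points assigned to one cell therefore form a clopen subset of $X_\sigma\setminus D_\sigma$. Its image under $\rho$ lies within $2^{-N}$ of the cell, so its diameter is at most $2\varepsilon_\sigma$ by $(\dagger)$. Hence $\sigma$ is divisible, and $\Psi_\lambda(S)\subset S$.

By hypothesis $S=\omega$, so every $\sigma\in T_\lambda$ is divisible. Let
$$D=\bigcup_{\sigma\in T_\lambda}\bigl(D_\sigma\cup h_\sigma(D_\Lambda)\bigr),$$
a countable set. A point of $X(\lambda)$ lying on no $\Lambda_\sigma$ has arbitrarily small clopen neighbourhoods, by 4.1.

For a point of $\Lambda_\sigma\setminus D$, apply Lemma 3.4 to $Y=X_\sigma\setminus D$, $A=\Lambda_\sigma\setminus D$, and the traces on $Y$ of the pieces of the children of $X_\sigma$. Its hypothesis holds because each child has finitely many pieces, their diameters tend to $0$, they accumulate only on $\Lambda_\sigma$, and $A$ is dense in $\Lambda_\sigma$. Thus $X(\lambda)\setminus D$ is zero-dimensional. ∎

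It remains to pass from compact sets to locally connected continua.

**Lemma 4.5.** *Let $Y\subset2^\omega\times\mathbb I^2$ be compact, with nonempty sections $Y_\zeta$. There is a continuous mapping $\zeta\mapsto K_\zeta\subset\mathbb I^2$ such that each $K_\zeta$ is a locally connected continuum, and is the union of $Y_\zeta$ and of a countable family of segments which is locally finite outside $Y_\zeta$.*

*Proof.* For $u\in2^n$ let $Y_u$ be the union of the $Y_\zeta$ with $\zeta$ extending $u$. Choose a finite $2^{1-n}$-dense subset $E_u$ of $Y_u$, with $E_\emptyset$ a singleton. For $n\geq1$ let $G_u$ be the union of the segments joining each point of $E_u$ to a nearest point of $E_{u|(n-1)}$. These segments have length at most $2^{2-n}$.

The compact sets $Y_{\zeta|n}$ decrease to $Y_\zeta$, so $G_{\zeta|n}\to Y_\zeta$ in the Hausdorff metric. Hence
$$K_\zeta=Y_\zeta\cup\bigcup_{n\geq1}G_{\zeta|n}$$
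is the closure of the connected set $\bigcup_nG_{\zeta|n}$, and the segments are locally finite outside $Y_\zeta$.

For $m>n\geq 1$, each point of $G_{\zeta|m}$ is joined in $K_\zeta$ to $E_{\zeta|n}$ by a path of length at most $2^{2-n}$. So $K_\zeta$ is the union of the finite graph $\bigcup_{1\le m\le n}G_{\zeta|m}$ and of finitely many continua of diameter at most $2^{3-n}$ which meet this graph. The graph depends only on $\zeta|n$, which gives continuity. Moreover $K_\zeta$ is a finite union of arbitrarily small continua, so it is locally connected by Sierpiński's criterion ([12], Chapter VIII). ∎

*Proof of Theorem B.* Write $P=\{\zeta:0\in\Phi_\zeta^\infty\}$ for an analytic induction on $\omega$. Redefine $\Phi_\zeta(S)$ to be $\omega$ whenever $0\in S$. This gives an analytic induction and does not change the stage at which $0$ enters. Now $\Phi_\zeta^\infty=\omega$ for all $\zeta\in P$.

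Take $\lambda_\zeta$ from Lemma 1.4 and put $Y_\zeta=X(\lambda_\zeta)$. For each $\sigma$ the condition $\sigma\in T_{\lambda_\zeta}$ is clopen in $\zeta$, and $\Omega_\sigma$ is clopen in $\Omega$. So the $Y_\zeta$ are the sections of a compact set, and they all contain $\Lambda$. Let $K_\zeta$ be given by Lemma 4.5.

If $\zeta\in P$, then $Y_\zeta$ is rational by Lemma 4.4. So $K_\zeta$ is rational, being a countable union of rational compact sets.

Conversely suppose that $K_\zeta$ is rational. Take a relatively open set $U\subset K_\zeta$ with countable boundary, such that $U$ meets $\Lambda$ and $\overline U$ does not contain $\Lambda$. The cut $(Y_\zeta\cap\overline U,\,Y_\zeta\setminus U)$ splits $\sigma=\emptyset$, and its edge lies in $\partial U$. By Lemma 4.3,
$$(\partial U)^{(\xi)}=\emptyset\ \Longrightarrow\ 0\in\Phi_\zeta^\xi .\tag{$\ddagger$}$$
Some derivative of $\partial U$ is empty, so $\zeta\in P$.

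Finally let $\zeta$ be arbitrary and let $H\subset K_\zeta$ be a nondegenerate continuum. If $H\subset Y_\zeta$, then $H$ lies in some $\Lambda_\sigma$ by 4.1, and so it meets $h_\sigma(D_\Lambda)$. Otherwise $H$ has a point near which $K_\zeta$ is a finite graph, and so $H$ contains a nondegenerate part of one of the added segments. Thus a single countable set meets all nondegenerate subcontinua of $K_\zeta$, and $K_\zeta$ is Suslinian. ∎

Continua and locally connected continua form Borel subsets of the hyperspace. So Theorems A and B and Proposition 1.2 give the completeness statements of the introduction.

The *rim-type* of a rational compact space is the least $\xi$ such that it has a basis of open sets whose boundaries have empty $\xi$-th derivative. This rank fails the boundedness property of coanalytic ranks, even on compact families.

**Corollary 4.6.** *a) There is a compact set of locally connected rational continua in $\mathbb I^2$ whose rim-types are unbounded in $\omega_1$.*

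*b) For every analytic set $\mathcal N\subset\mathcal K(\mathbb I^\omega)$ of nonrational compacta, there is a locally connected Suslinian plane continuum which is not rational and contains no copy of a member of $\mathcal N$.*

*Proof.* a) Let $\zeta\in2^\omega$ code a binary relation on $\omega\setminus\{0\}$, and declare every nonzero integer a predecessor of $0$. Put $n\in\Phi_\zeta(S)$ if the relation is ill-founded, or if all predecessors of $n$ are in $S$. This is an analytic induction, and $0\in\Phi_\zeta^\infty$ for every $\zeta$. So the continua $K_\zeta$ built from it are all rational, and they form a compact set. If $\zeta$ codes a well-ordering of type $\xi$, then $0\notin\Phi_\zeta^\xi$. By $(\ddagger)$ the rim-type of $K_\zeta$ exceeds $\xi$.

b) Apply Theorem B to an analytic set $P$ which is not Borel. The set of $\zeta$ such that some member of $\mathcal N$ embeds in $K_\zeta$ is analytic and disjoint from $P$. So it is not the whole complement of $P$. ∎

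## 5. Planar Polish spaces

We first record the upper bound in Theorem C, which holds for every Polish space $X$. A set $H\in\mathcal F(X)$ is disconnected if and only if there are two disjoint open sets which both meet $H$ and together cover it. The covering condition is $\boldsymbol\Pi^1_1$ in $H$ and in codes for the open sets, so connectedness is $\boldsymbol\Pi^1_2$. Next, $F$ is hereditarily disconnected if and only if every closed $H\subset F$ with at least two points is disconnected. This is $\boldsymbol\Pi^1_3$.

*Proof of Theorem C.* Choose pairwise disjoint Cantor sets $C_i\subset(0,1)$ such that every nonempty open subinterval of $\mathbb I$ contains one of them. Fix homeomorphisms $\theta_i:C_i\to2^\omega$, and let $\Lambda$ be the corresponding curve of 3.1.

Let $P\subset2^\omega$ be $\boldsymbol\Sigma^1_3$-complete. There is a $G_\delta$ set $G\subset(2^\omega)^4$ such that
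$$\zeta\in P\iff\exists\beta\ \forall z\ \exists x\quad(\zeta,\beta,z,x)\in G .$$
We identify the last factor with a Cantor subset of $\mathbb I$. Let $X$ be the set of all $(\zeta,\beta,p)\in2^\omega\times2^\omega\times\Lambda$ such that for every $i$,
$$\pi(p)\in C_i\ \Longrightarrow\ \bigl(\zeta,\beta,\theta_i(\pi(p)),\psi_i(p)\bigr)\in G .$$
Each of these conditions defines a $G_\delta$ set. So by Lemma 3.5 b) we may regard $X$ as a $G_\delta$ subset of the plane. Each section $X_{\zeta,\beta}\subset\Lambda$ contains $\Lambda^\circ$, and meets each fibre in a zero-dimensional set.

Suppose that $\forall z\,\exists x\ (\zeta,\beta,z,x)\in G$. Then $X_{\zeta,\beta}$ meets every fibre, and we claim that it is connected. Otherwise it is partitioned into the nonempty traces of two open sets $U_0,U_1\subset\Lambda$. Since $X_{\zeta,\beta}$ is dense, $U_0\cup U_1$ is dense and each $U_j$ has the same closure as its trace. So $\overline{U_0}\cap\overline{U_1}$ misses $X_{\zeta,\beta}$, which contradicts Lemma 3.3.

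Suppose on the contrary that for some $z$ there is no $x$ with $(\zeta,\beta,z,x)\in G$. Then $\pi(X_{\zeta,\beta})$ misses the dense set $\{\theta_i^{-1}(z):i\in\omega\}$. So every nonempty connected subset of $X_{\zeta,\beta}$ lies in a single fibre, and is a point.

Now consider the closed subset $F_\zeta=X\cap(\{\zeta\}\times2^\omega\times\Lambda)$ of $X$. It is dense in $\{\zeta\}\times2^\omega\times\Lambda$. So for any open subset $U$ of the product, $\{\zeta:F_\zeta\cap U\neq\emptyset\}$ is the projection of $U$, which is open. Hence $\zeta\mapsto F_\zeta$ is Borel.

The coordinate $\beta$ is constant on each connected subset of $F_\zeta$. By the two cases above, $F_\zeta$ is hereditarily disconnected if and only if $\zeta\notin P$. ∎
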